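# Two thresholds for viable clusters on duplex lattices, bistability in three dimensions, and long cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of sites in a duplex network is viable if each of the two layers connects it. Simulations on lattices suggest a single transition, continuous up to four dimensions and of first order in five, with logarithmically short cascades in low dimensions. We prove that a different phase diagram occurs on the simple cubic lattice, with two independent layers of nearest neighbor bonds, when one layer is anisotropic. Red bonds have probability $1-q$, while green bonds have probability $1-q^5$ vertically and $\epsilon$ horizontally. As $q\to0$, the threshold is $\epsilon=q^{5+o(1)}$ on the torus but $\epsilon=q^{9/2+o(1)}$ in the open cube. Between these values almost all sites of the torus form one viable cluster, while the open cube has only clusters of polylogarithmic size. Deleting one thin tube then destroys the giant cluster of the torus, and cascades in the open cube last at least a constant times its side length. This bistable phase occupies an open set of bond probabilities in every dimension $d\ge3$.

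## I. Introduction

In ordinary percolation the threshold belongs to the bulk. On the cubic lattice, for instance, a half-space and the full space have the same critical point [1]. Much less is known about the mutual percolation of Buldyrev *et al.* [2], where a cluster must be connected in two layers at once. On Erdős–Rényi layers its transition is discontinuous, as was proved by Molloy [3].

For lattices the evidence is mainly numerical. Son *et al.* [4] found continuous transitions in low dimensions. Grassberger [5] mapped the cascades onto solid-on-solid (SOS) growth and simulated two isotropic layers in dimensions 2 to 5. He found one transition in each case. It was continuous with logarithmic SOS heights for $d\le4$, and of first order with power law heights at the threshold for $d=5$.

Longer dependency links lead to fronts and growing holes [6–8], although it was argued in [5] that the second transition reported for such links in $d=2$ is a finite size effect. Localized attacks on anisotropic networks were studied in [9], and periodic and cylindrical boundaries were compared as finite size effects in [10]. The rigorous results for spatial duplexes that we know of are bounds on thresholds, such as those of [11].

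Here we take the nearest neighbor model of [5], let the bond probabilities depend on the direction, and prove that it can have two distinct thresholds. Between them the order parameter is close to 1 or tends to 0, depending only on the boundary conditions. Such dependence usually marks a first order point. We find it on an open set of parameters, and already in $d=3$. We also determine both thresholds to leading order. We do not decide the isotropic case, nor whether the order parameter jumps at either threshold.

Several ideas are borrowed. Bistability caused by the orientation dependence of fronts is known from Toom's model [12]. Merging rectangles and nucleation on facets come from bootstrap percolation [13,14]. We construct Lipschitz surfaces as in [15], and such surfaces were used to block bootstrap growth in [16]. The hierarchy of sparse defects follows Gács [17].

Section II contains the model, the theorems, and two constructions. Section III applies these to the various geometries, and Sec. IV lists open problems.

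## II. The model, viable slabs, and the spreading of viable sets

Write sites as $x=(y,t)$, with horizontal position $y=(x_1,x_2)$ and height $t=x_3$. Distances are in the maximum norm. All bonds join nearest neighbors and are independent:

- every red bond is present with probability $1-q$;
- every vertical green bond is present with probability $1-q^5$;
- every horizontal green bond, called a *rung*, is present with probability $\epsilon=q^\alpha$.

A set is *viable* if it is connected by its own red bonds and also by its own green bonds. The union of two intersecting viable sets is viable, and adding bonds preserves viability.

We compare the torus of side $L$ with the *open cube* $[1,L]^3$, which lacks the wrap-around bonds. A *tube* consists of all sites over a horizontal square of side $\lceil(\log L)^{10}\rceil$. Given $\delta\in(0,0.1]$, a set is *dense* if it contains at least a fraction $1-\delta$ of all sites.

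SOS heights are defined as in [5]. The first wave $\mathcal C_1$ is the red component of a seed, $\mathcal C_2$ is its green component inside $\mathcal C_1$, and so on. The height of the seed is the number of waves needed to reach its viable cluster, and $\langle h\rangle$ is the average over seeds.

**Theorem 1:** *Fix $\delta$ and $\alpha>0$ with $\alpha\neq 9/2,\,5$. For every $q<q_0(\alpha,\delta)$, the following hold with probability tending to 1 as $L\to\infty$.*

*(i) If $\alpha<9/2$, both the torus and the open cube contain a dense viable set.*

*(ii) If $9/2<\alpha<5$, then*

- *(a) the torus contains a dense viable set;*
- *(b) all viable sets in the open cube have diameter less than $(\log L)^{10}$;*
- *(c) the same bound holds on the torus after any tube is deleted;*
- *(d) in the open cube, $\langle h\rangle\ge L/100$.*

*(iii) If $\alpha>5$, all viable sets in either geometry have $O(\log L)$ sites.*

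**Theorem 2:** *Let $d\ge3$, and give each color its own probability in each of the $d$ directions. For every $\delta$, statements (a)–(d) hold, with probability tending to 1, on a nonempty open subset of $(0,1)^{2d}$. Here a tube restricts only $x_1$ and $x_2$.*

The following heuristic, which is not used in the proofs, explains the exponent $9/2$. A site on a vertical wall has five surviving neighbors and loses all its red bonds with probability $q^5$. A piece of its column, of length about $1/\epsilon$, can then be left without a rung and fail. Next to this piece sites have only four neighbors, so the failure spreads along the wall over about $q^4/\epsilon$ columns. There it meets about $q^9/\epsilon^2$ new isolated sites. Walls therefore erode when $\epsilon\ll q^{9/2}$. A large set in the open cube needs such walls, while a slab winding around the torus does not.

Below, $q$ is small. Constants do not depend on $q$ or $L$ unless we say so.

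### (a) Building viable slabs

In this part $\alpha=5-\eta$ or $\alpha=9/2-\eta$, with $0<\eta<1/2$. We work on the torus, let heights run over $\mathbb Z$, and reduce them modulo $L$ at the end. Put
$$
s=\lceil q^{-4+\eta/4}\rceil,\qquad N=\lceil q^{4-\alpha-3\eta/4}\rceil,\qquad H=Ns .
$$
As $q\to0$ we have $N\to\infty$, $N\le 2/q$, and
$$
sq^4\asymp q^{\eta/4},\qquad \epsilon H\asymp q^{-\eta/2},\qquad Hq^5=O(q^{\eta/2}). \tag{1}
$$
When $\alpha=9/2-\eta$ we have in addition
$$
NHq^5\asymp q^{3\eta/4}. \tag{2}
$$

**Lemma 1:** *The ends of a lattice bond are joined by three bond-disjoint paths in any unit cube containing it. They are joined by four in any infinite vertical $2\times2$ column containing it, and by five in any coordinate half-space containing it. All paths stay within distance 2 of either end.*

**Proof:** Let the bond be $\{x,x+v\}$. Use the bond itself and the three-step paths around the available unit squares that contain it. One more path is needed for a vertical bond in the column, and for a bond parallel to the boundary of the half-space. Go from $x$ to $x-v$, take two steps sideways and three steps along $v$, return to $x+2v$, and step to $x+v$. Here "sideways" means to the diagonally opposite line of the column, or along the inner normal of the half-space. ∎

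A site is a *flaw of order $i$* if at least $i$ of the red bonds within distance 2 of it are absent. This has probability $O(q^i)$. The *prism* with base $y+\{0,1\}^2$ and index $n$ is
$$
P(y,n)=(y+\{0,1\}^2)\times[ns,\,ns+3H].
$$

- A prism is *frayed* if it contains a flaw of order 3 within distance 1 of its top or bottom, or a flaw of order 4 within distance $4s$ of them. By (1), this has probability $O(q^{\eta/4})$.
- A prism is *broken* if it contains a flaw of order 5, lacks a vertical green bond, or has no rung on one of its four sides.
- A point $y$ is *broken at level $j$* if $P(y,n)$ is broken for some $n\in[(j-1)N,(j+2)N]$. This has probability $O(Hq^5+Ne^{-\epsilon H})=O(Hq^5)$.

Cut the horizontal torus into a grid of rectangular *cells* with sides between $2N$ and $4N$. Cells are neighbors if they touch, possibly at a corner. Fix a constant $k$, chosen below, and put $R=20k$. When $\alpha<9/2$, we may also be given a large horizontal square $\Sigma$.

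A pair $(Y,j)$ of a cell and a level is *bad* if one of the following holds for some $y\in Y$.

- **(B1)** For some $n\in[jN,(j+1)N]$, more than $k$ prisms $P(y',n')$ with $(y',n')$ within distance $4k$ of $(y,n)$ are frayed.
- **(B2)** More than $k$ points within distance $R$ of $y$ are broken at level $j$.
- **(B3)** The square $\Sigma$ is given, $y$ is within distance $2R$ of its boundary, and $y$ is broken at level $j$.

The events counted in (B1), or in (B2), are independent when their indices are at least 10 apart. So these two conditions have probability at most $C_kN^3q^{c\eta k}$, with an absolute constant $c>0$. We fix $k>3/(c\eta)$. Condition (B3) has probability $O(NHq^5)$. By (2), the largest probability $\beta$ that a pair is bad tends to 0 with $q$.

**Lemma 2:** *Let $\Phi$ be an integer function of the cells that differs by at most 1 between neighbors, and suppose no pair $(Y,\Phi(Y))$ is bad. Call $y\in Y$ clean if no point within distance $R$ of it is broken at level $\Phi(Y)$. Then there is a viable set $M$, with heights between $H\min\Phi$ and $H(\max\Phi+5)$, that contains*
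$$
\{y\}\times[(\Phi(Y)+2)H,\,(\Phi(Y)+3)H] \tag{3}
$$
*for every clean $y$.*

*If $\Sigma$ is given, suppose also that within distance 5 of its corners $\Phi$ equals a constant $j$, and that all red bonds there between heights $jH$ and $(j+5)H$ are present. Then $M$ can be chosen to lie over $\Sigma$ and to contain (3) for every clean $y$ in the interior of $\Sigma$.*

**Proof:** *Step 1: interpolation.* Put
$$
f(y)=\max_{Y'}\big(N\Phi(Y')-\lceil \mathrm{dist}(y,Y')/2\rceil\big).
$$
Then $|f(y)-f(y')|\le\lceil\|y-y'\|/2\rceil$. A cell that is $i$ grid steps from $Y$ has distance at least $2N(i-1)$ from it. Hence $N\Phi(Y)\le f(y)\le N\Phi(Y)+N$ for $y\in Y$.

*Step 2: avoiding frayed prisms.* Consider self-avoiding paths of pairs $(y,n)$ that start on the graph of $f$. A step may go up to $(y,n+1)$ if $P(y,n)$ is frayed, or sideways to $(y',n-1)$ with $\|y'-y\|=1$. Sideways steps never increase $n-f(y)$.

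Suppose such a path reaches $n-f(y)=k+1$, and keep only the part from its last visit to $\{n\le f(y)\}$. This part starts on the graph of $f$. By (B1), at most $k$ of its first $4k$ steps go up, so it has more than $4k$ steps. But after $4k$ steps $n$ has fallen by at least $2k$, while $f$ has fallen by at most $2k$. This contradicts the choice of the last visit.

Let $F(y)$ be the highest index reached over $y$. Then $f\le F\le f+k$, the function $F$ changes by at most 1 between points at distance 1, and no prism $P(y,F(y))$ is frayed.

*Step 3: removing broken prisms.* Let $Z$ be the set of $y$ for which $P(y,F(y))$ is broken. A point of $Z$ within distance $R$ of $y\in Y$ is broken at level $\Phi(Y)$. By (B2), there are at most $k$ such points.

Regard the points of $Z$ as rectangles, and repeatedly replace two rectangles at distance at most 10 by their bounding rectangle. A rectangle formed from $i$ points has diameter at most $10(i-1)$. The first one with $i>k$ would have diameter below $20k=R$, which is impossible. So we end with rectangular *holes* of diameter at most $10k$, at mutual distances greater than 10. By (B3), they are farther than $R$ from the boundary of $\Sigma$.

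Keep those prisms $P(y,F(y))$ whose base avoids the holes and, if $\Sigma$ is given, lies in $\Sigma$. Let $M$ be their union. Kept prisms are neither frayed nor broken. No hole comes within distance 2 of a clean point, which gives (3).

*Step 4: viability.* The points $y$ of kept prisms form a connected set, because the holes are small, separated rectangles. Kept prisms over adjacent points intersect, and each one is connected by its own green bonds. It remains to join the ends of every lattice bond of a kept prism $P=P(y,F(y))$ by a red path in $M$. Let $x$ be one of these ends.

If $x$ is within distance 1 of the top or bottom of $P$, use the three paths of Lemma 1. If its distance is between 2 and $4s$, use the four paths. These lie in $P$, and one of them is red because $P$ is not frayed.

Otherwise consider the square $y+[-3,4]^2$. It meets at most one hole, which is separated from the base of $P$ by a line parallel to an axis. Every point of $y+[-2,3]^2$ on the same side as the base lies in the base of a kept prism over some $y'$ with $\|y'-y\|\le3$. Since $|F(y')-F(y)|\le 3$, that prism covers all heights within distance 2 of $x$. Thus the five paths of Lemma 1 lie in $M$, and one of them is red because $P$ is not broken.

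If the square crosses one side of $\Sigma$, it meets no hole, and that side serves as the line. If it crosses two sides, then $P$ is at a corner and the bond itself is red. ∎

**Lemma 3:** *Fix a level $j$. Except with a probability smaller than any power of $L$, there is a function $\Phi_j$ satisfying the hypothesis in the first sentence of Lemma 2, with $j\le\Phi_j\le j+\log^2L$. Moreover, all but $\delta L^2/4$ points $y$ are clean and lie in a cell with $\Phi_j(Y)=j$.*

**Proof:** A *climb* is a self-avoiding path of pairs that starts at level $j$ and never goes below it. Each step goes either one level up from a bad pair, or one level down to a neighboring cell. A climb with $i$ steps therefore contains at least $i/2$ bad pairs.

Put $i_0=\lfloor\log^2L\rfloor$. Within this range of levels, pairs at least 10 grid steps apart have independent states. Hence, for $i\le i_0$, a climb with $i$ steps starts (or ends) over a given cell with probability at most $(9\beta^{c'})^i$, where $c'>0$ is absolute. So, except with probability $L^2(9\beta^{c'})^{i_0}$, all climbs have fewer than $i_0$ steps. Let $\Phi_j(Y)$ be the highest level that a climb reaches over $Y$. This function has the required slope and bounds, and it avoids bad pairs.

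Let $E_y$ be the event that a climb with between 1 and $i_0$ steps ends over the cell of $y$, or that a point within distance $R$ of $y$ is broken at level $j$. For small $q$ its probability is at most $\delta/8$. It depends only on bonds within horizontal distance $O(N\log^2L)$ of $y$.

A sum of $n$ indicators whose dependency graph has maximal degree $\Delta$ exceeds its mean by $a$ with probability at most $\exp[-2a^2/((\Delta+1)n)]$ [18]. Taking $n=L^2$, $a=\delta L^2/8$ and $\Delta=O(N^2\log^4L)$ completes the proof. ∎

### (b) Forcing viable sets to spread

In this part $\alpha=9/2+\eta$ with $0<\eta<1/2$, and we work on $\mathbb Z^3$. Put $\kappa=40$, $\Lambda=(3\kappa+12)^\kappa$, and
$$
w=\lceil q^{-4-\eta/2}\rceil,\quad \ell=\lceil q^{-9/2-\eta/2}\rceil,\quad W=\Big\lfloor\frac{\ell}{10\Lambda w}\Big\rfloor,\quad U=\ell\lceil q^{-2}\rceil,\quad T=5WU .
$$
Note that $W\asymp q^{-1/2}$.

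We need less than viability. A set $A$ is *$D$-supported* if each of its sites has a red bond to another of its sites, and each of its green components has diameter at least $D$. A *run* of $A$ is a maximal vertical interval in $A$. It is *long* if it has at least $\Lambda w$ sites, and $A^*$ is the union of the long runs. In a $T$-supported set,

> **(R)** every run with fewer than $T$ sites contains the end of a rung,

since a green path must leave the run.

Let $u,v$ be perpendicular horizontal unit vectors of the lattice.

- A site is *$(u,v)$-weak* if it has no red bonds except possibly in the directions $u$ and $v$.
- A site is a *$u$-cut* if it has no red bond except possibly in the direction $u$, and no rung ends within horizontal distance $\kappa$ and vertical distance $10\ell$ of it.
- The box $B(x)$ consists of the sites within horizontal distance $\kappa$ and vertical distance $\kappa\Lambda w$ of $x$.

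Tile the lattice by *blocks* of size $W\times W\times T$. Distances between blocks are counted in grid steps. Let $Q$ be the union of the blocks within distance 3 of a block $b$. We call $b$ *good* if the following hold for all $u,v$.

- **(G1)** Every vertical interval of $w$ sites in $Q$ contains a $(u,v)$-weak site.
- **(G2)** For every $x\in Q$, fewer than $\kappa$ sites of $B(x)$ are ends of rungs.
- **(G3)** Every rectangle in $Q$ perpendicular to $u$, with $W-\kappa$ columns and $\ell$ rows, contains a $u$-cut.
- **(G4)** Every vertical interval of $\lfloor U/2\rfloor$ sites in $Q$ contains two $u$-cuts at a distance between $3\ell$ and $8\ell$.

**Lemma 4:** *The probability that a block is good tends to 1 as $q\to0$.*

**Proof:** We have $|Q|=O(q^{-8-\eta/2})=o(q^{-9})$, so it suffices to bound each failure at a given position by $O(q^{10})$.

Alternate sites of a column share no bonds, so (G1) fails with probability at most $e^{-wq^4/2}$. A failure of (G2) needs 20 rungs among $O(w)$ possible ones, which has probability $O((w\epsilon)^{20})=O(q^{10})$.

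Since $\ell\epsilon\to0$ and $\ell q^5\le1$, a vertical interval of $\ell$ sites contains a $u$-cut with probability at least $\ell q^5/8$. These events are independent for columns $2\kappa+2$ apart. So (G3) fails with probability at most $\exp(-cW\ell q^5)$, and $W\ell q^5\asymp q^{-\eta/2}$.

Similarly, an interval of $8\ell$ sites contains a pair as in (G4) with probability at least $c(\ell q^5)^2\ge cq$. There is room for $cq^{-2}$ independent trials, so (G4) fails with probability at most $e^{-c/q}$. ∎

In the next two lemmas, $b$ is good and $A$ is $T$-supported.

**Lemma 5:** *Let $x\in A^*$ lie in a block within distance 2 of $b$. For all $u,v$ there is a site $x'\in A^*$ with*
$$
x'-x=iu+jv+me_3,\qquad i,j\ge0,\quad 1\le i+j\le\kappa,\quad |m|\le\Lambda w .
$$

**Proof:** Put $\Lambda_n=(3\kappa+12)^{\kappa-n}$. We construct vertical intervals $I_0,\dots,I_\kappa$ in $A$, where $I_n$ has $\Lambda_nw$ sites and $x\in I_0$. Each interval lies one step along $u$ or $v$ from the previous one, and within its range of heights.

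Divide $I_n$ into $\Lambda_n$ pieces of $w$ sites. By (G1), each piece contains a $(u,v)$-weak site, whose neighbor along $u$ or $v$ must be in $A$. These neighbors belong to fewer than $\kappa+4$ runs. Indeed, at most two runs in each of the two columns extend beyond the heights of $I_n$, and every other run contains a rung end in $B(x)$ by (R).

One run therefore contains the neighbors from at least $3\Lambda_{n+1}$ pieces. It has at least $(3\Lambda_{n+1}-2)w\ge\Lambda_{n+1}w$ consecutive sites within the heights of $I_n$, and we choose $I_{n+1}$ among them.

The intervals $I_1,\dots,I_\kappa$ lie in different columns. If none belonged to a long run, (R) would give $\kappa$ rung ends in $B(x)$, contrary to (G2). Take $x'$ in one that does. ∎

Lemma 5 does not let us choose between $u$ and $v$. The next lemma does, and it is where $\alpha>9/2$ enters, through (G3).

**Lemma 6:** *Let $x\in A^*$ lie in a block within distance 1 of $b$, and let $J$ be the range of the second coordinate in that block. Then there is a site $x'\in A^*$ with*
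$$
x_1<x_1'\le x_1+\kappa,\qquad x_2'\in J,\qquad |x_3'-x_3|\le U .
$$
*The same holds for the other three horizontal directions.*

**Proof:** Suppose there is no such site. Let $\Pi$ be the vertical strip of sites with first coordinate $x_1$ and second coordinate in $J$. Let $\mathcal T$ be the set of heights within $U/2$ of $x_3$ at which $A^*$ meets $\Pi$. A *gate* consists of $\kappa$ consecutive columns of $\Pi$.

Start from a site of $A^*\cap\Pi$ at a height $t\in\mathcal T$, and apply Lemma 5 with $u=e_1$ and with $v=\pm e_2$ pointing towards a given gate. By assumption, every move stays in $\Pi$. No move can jump over the gate, and at most $W$ moves are needed. Hence
$$
A^*\text{ meets every gate at a height within }W\Lambda w\le\ell/10\text{ of }t. \tag{4}
$$

Now let $z$ be an $e_1$-cut in the first column of a gate, at a height within $U/2+2\ell$ of $x_3$. Consider the neighbors in the direction $e_1$ of those gate sites that are within vertical distance $8\ell$ of $z$. They are not in $A^*$ by assumption. They are not in short runs either, by (R) and the absence of rungs near $z$. So none of them is in $A$, and consequently $z\notin A$.

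Suppose that $z'\notin A$ lies in the same column as $z$, at a distance between $2\ell$ and $8\ell$. By (R), the whole interval between $z$ and $z'$ misses $A$. The next column of the gate has $(e_1,-e_2)$-weak sites among the lowest $w$ and among the highest $w$ heights of this interval. Both possible red neighbors of these sites are outside $A$, so they are outside $A$ themselves. By (R), so is everything between them.

Continuing through the gate, we lose at most $\kappa w\le\ell/10$ sites at either end. Comparison with (4) gives:

> **(W)** No $t\in\mathcal T$ lies between the heights of $z$ and $z'$ at distance at least $\ell$ from both.

Given $t\in\mathcal T$, (G3) provides such a cut $z$ at a height in $[t+\ell,t+2\ell]$. By (W), all sites of its column with heights in $[t-2\ell,t-\ell]$ belong to $A$. They lie in a long run, so $t-\ell\in\mathcal T$ as long as $t-\ell\ge x_3-U/2$.

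Thus $\mathcal T$ contains all heights $x_3-i\ell$ down to $x_3-U/2$. But by (G4), the first column of $\Pi$ has two cuts in this range at a distance between $3\ell$ and $8\ell$. Neither is in $A$, and this contradicts (W). ∎

We now pass to large scales. A *box of level $n$* consists of $100^n\times100^n\times1000^n$ blocks, and these boxes tile the lattice. At level 0, bad means not good. A box of level $n+1$ is bad if the boxes of level $n+1$ within distance 2 of it contain two bad boxes of level $n$ at distance at least 10. Put $D_n=1000^nT$.

**Proposition 1:** *For small $q$, a box of level $n$ is bad with probability at most $e^{-2^n}$. Suppose a $D_n$-supported set $A$ meets a good box $b$ of level $n$, and let $b'$ be any of the four horizontal neighbors of $b$. Then $A$ meets $b'$ or the box directly above or below $b'$.*

**Proof:** By induction, the state of a box depends only on the bonds in boxes of the same level within distance 4. So the probabilities $p_n$ of being bad satisfy $p_{n+1}\le K^2p_n^2$, with $K=5^3\cdot10^7$. Lemma 4 gives $K^2p_0\le1/e$, whence $p_n\le e^{-2^n}$.

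Consider level 0, and let $x\in A\cap b$. We first show that $A^*$ meets $B(x)$. Otherwise follow a green path in $A$ from $x$ until it leaves $B(x)$. The first $\kappa$ runs that it visits are short and lie in $B(x)$. Each contains a rung end, contrary to (G2).

Start from a site of $A^*\cap B(x)$. Apply Lemma 6 along $\pm e_1$ until the first coordinate is in the range of $b'$. Then apply it along $\pm e_2$, which keeps the first coordinate in that range, until the second coordinate is in the range of $b'$ too. At most $4W$ moves are needed. The height ends within $(4W+1)U\le T$ of $x_3$, as required.

Now let $b$ be a good box of level $n+1$, and measure distances in boxes of level $n$. All bad boxes of level $n$ in the neighborhood that defines the state of $b$ lie in a cube $\Gamma$ of side 10. By following a green path if necessary, we find a box of level $n$ that meets $A$, is at distance at least 13 from $\Gamma$, and is within distance 34 of $b$.

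From its horizontal projection choose a route of at most 500 nearest neighbor steps to the projection of $b'$, staying within distance 200 of the projection of $b$. If the route starts in the projection of $\Gamma$, let it leave within 10 steps. After that, let it avoid this projection.

Follow the route by using the induction hypothesis. Each step changes the height by at most one box. During the first 10 steps we cannot reach $\Gamma$, and later we are outside its projection. The height stays within $534<1000$ boxes of $b$. Thus every box visited is good, and the last one lies in $b'$ or directly above or below it. ∎

## III. Applications

### A. The Torus

Let $\alpha=5-\eta$ with $0<\eta<1/2$. With high probability, Lemmas 3 and 2 give a viable slab $M_j$ for every $j=0,\dots,\lceil L/H\rceil$. It covers all heights in $[(j+2)H,(j+3)H]$ over all but $\delta L^2/4$ points. In particular, $M_j$ and $M_{j+1}$ intersect at height $(j+3)H$. The union of the slabs is viable and dense, which proves (a). The failure probability is smaller than any power of $L$.

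For $\alpha>5$, explore a green cluster by its vertical green segments. Their lengths have geometric tails and mean at most $2q^{-5}$, and each site has four possible rungs. The exploration is dominated by a branching process with mean at most $8\epsilon q^{-5}<1$. Its total number of sites has an exponential tail, which proves (iii).

### B. The Open Cube for $\alpha<9/2$

By monotonicity, we may assume $\alpha=9/2-\eta$ with $0<\eta<1/2$. Only the corner condition of Lemma 2 remains to be arranged. Consider the squares
$$
\Sigma_i=[iL_1,L-iL_1]^2,\qquad L_1=\lceil\log^3L\rceil,\qquad 1\le i\le\sqrt L .
$$
With high probability, Lemma 3 holds for all these squares and all levels at once.

Fix $j$, and let $G_i$ be the intersection of the following two events.

- No climb with between 1 and $i_0$ steps, defined using $\Sigma_i$, ends over a cell within distance 5 of a corner of $\Sigma_i$.
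- The red bonds required at these corners by Lemma 2 are present.

Both events are preserved by adding bonds. The first has probability at least $1/2$, and the second has a probability $\pi(q)>0$ independent of $L$. Increasing events of independent bonds are positively correlated [19], so $G_i$ has probability at least $\pi(q)/2$.

The event $G_i$ depends only on bonds within horizontal distance $O(N\log^2L)$ of the corners. For large $L$ the events $G_i$ are therefore independent. One of them occurs, except with probability $(1-\pi(q)/2)^{\lfloor\sqrt L\rfloor}$.

Thus, with high probability, every level $1\le j\le L/H-2\log^2L$ has a viable slab over one of the squares. It lies in the open cube, and the square omits only $o(L^2)$ points. As before, the union of these slabs is viable and dense. Since the open cube is a subgraph of the torus, this proves (i).

### C. Tubes, and the Open Cube for $\alpha>9/2$

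Extend the bonds of the torus periodically to $\mathbb Z^3$. Let $n$ be minimal with $2^n\ge4\log L$. Since $\log_21000<10$, we have $D_n=o((\log L)^{10})$.

The state of a box of level $n$ depends on a region much smaller than a period, so Proposition 1 applies. There are at most $L^3$ different such events. Hence all boxes of level $n$ are good with probability at least $1-1/L$.

The preimage of a viable set of diameter at least $D_n$ is $D_n$-supported. By repeated use of Proposition 1, it meets every vertical stack of boxes of level $n$. Every tube contains such a stack, so the viable set meets every tube. This proves (c).

The open cube of side $L$ is a subgraph of the torus of side $2L$, and it misses a tube there. This proves (b).

### D. SOS Heights

Let $9/2<\alpha<5$. Take the slabs $M_j$ of Sec. III A with $1\le j\le L/H-2\log^2L$, which do not wind vertically. Let $M_j^h$ be the union of their kept prisms with $y\in[3h+1,L-3h-1]^2$. These sets lie in the open cube.

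Step 4 of Lemma 2 uses only prisms within distance 3 of a given one. It therefore shows that $M_j^{h+1}$ is connected in either color inside $M_j^h$. By induction, the waves of any seed in $M_j^h$ satisfy $\mathcal C_h\supseteq M_j^h$.

For $h=\lfloor L/10\rfloor$, this set has diameter greater than $L/3$. By (b), the wave $\mathcal C_h$ is not yet viable. Such seeds make up a fraction at least $0.16-\delta/4-o(1)>0.13$ of the cube. Hence $\langle h\rangle\ge L/100$, which completes the proof of Theorem 1.

### E. Open Sets of Parameters and Higher Dimensions

First let $d=3$. Compare the model with parameters $(q,\alpha=4.9)$ to the model with $(q/2,\alpha=4.6)$. For small $q$, each bond probability in the second is strictly larger than in the first. Any model between them inherits its slabs from the first, and (b) and (c) from the second. It therefore satisfies (a)–(d).

For $d>3$, give the bonds in the extra directions any probabilities in $(0,(q/2)^{10})$. By Sec. III A, with high probability every three-dimensional slice contains a dense viable set. The sets in adjacent slices face each other across at least $(1-2\delta)L^3$ bonds. Except with exponentially small probability, one of these bonds is both red and green, so the two sets merge. This gives (a).

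For (b) and (c), give the blocks thickness 1 in the extra directions and take $Q$ inside the slice of $b$. Declare $b$ bad also if a bond in an extra direction touches $Q$. Lemma 4 still holds because $|Q|=o(q^{-9})$. Lemmas 5 and 6, and level 0 of Proposition 1, then take place within a slice.

In the induction, scale the extra coordinates by 1000 per level, like the height. Each move changes each of them by at most one box, so only the constant $K$ changes. In Sec. III C take $2^n\ge(d+1)\log L$. Finally, the argument for (d) applies in each slice. This proves Theorem 2.

## IV. Discussion

We have proved that the nearest neighbor duplex model has phases beyond those seen in the isotropic simulations of [5].

- **The dimension does not fix the phase diagram.** Bistability occurs on an open set of parameters for every $d\ge3$, including the dimensions 3 and 4 in which those simulations show a single continuous transition.
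- **The boundary conditions change the threshold.** In the family of Theorem 1, the two thresholds differ by a factor $q^{-1/2+o(1)}$.
- **An asymptotically negligible attack is fatal.** In the bistable phase in $d=3$, deleting $O(L\log^{20}L)$ of the $L^3$ sites takes the order parameter from almost 1 to 0.
- **Cascades are long throughout this phase.** In the open cube, the total SOS height, which measures the running time of the algorithm of [5], is at least $L^4/100$.

The proofs require very small $q$ and strong anisotropy, so they do not conflict with the data of [5]. They also use two horizontal directions to go around defects, and say nothing about $d=2$.

Three questions remain open. Does the order parameter jump at either of the two thresholds? Does bistability survive for weak anisotropy? And do the two thresholds differ for isotropic layers in $d\ge5$, where the simulations indicate a first order transition?
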